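\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\fr}{\mbox{}^\smallfrown}
\newcommand{\om}{\omega}
\newcommand{\subT}{\leq_{\rm subT}}
\newcommand{\eqsubT}{\equiv_{\rm subT}}
\newcommand{\D}{\mathcal{D}_{\rm subT}}
\newcommand{\hd}[1]{\medskip\noindent{\em #1}}

\title{The countable sublattices of the subTuring degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we determine the countable sublattices of the subTuring degrees, which Kihara and Ng proved to be a dense non-modular lattice.
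We show that this lattice is meet-semidistributive, so it contains no copy of the diamond $M_3$.
Conversely, we show that every countable meet-semidistributive lattice embeds below every nonzero degree.
Hence the subTuring lattice satisfies no nontrivial identity, and its existential theory is decidable.
We also show that every countable distributive lattice embeds into every nontrivial interval, while no uncountable Boolean algebra embeds at all.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

One of the first questions asked about a degree structure is which lattices can be embedded into it.
For the Turing degrees, every countable lattice can be, by the initial segment theorem of Lachlan and Lebeuf \cite{LL76}.
This article concerns the same question for degrees of {\em partial} functions, where an oracle is consulted one query at a time and a query outside its domain destroys the computation.

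This model of computation was studied by Sasso \cite{Sas75}.
The associated {\em subTuring reducibility} was formulated by Madore \cite{Mad12} and Kihara \cite{Kih22}.
By work of Faber and van Oosten \cite{FavO14}, its degrees classify the realizability subtoposes of the effective topos.

The structure theory was begun by Kihara and Ng \cite{KN}.
Their main result is that the subTuring degrees form a lattice which is dense and not modular.
In terms of embeddings, every nontrivial interval contains a three-element chain, and the pentagon $N_5$ occurs somewhere as a sublattice.
They also found antichains of size continuum in all nontrivial intervals, constructed a nonzero join-irreducible degree, and proved that two total degrees never form a minimal pair.
More recently, Abou Samra and Madore \cite{ASM26} studied these degrees, under the name T1 degrees, inside the larger structure of all subtoposes, and presented a short proof of the last result.
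To our knowledge, it has not been determined which finite lattices embed, or even whether the diamond $M_3$ does.

We solve the embedding problem for all countable lattices.
The answer is a single law.
A lattice is {\em meet-semidistributive} if it satisfies
\begin{equation}\tag{${\rm SD}_\land$}
x\land y=x\land z\implies x\land(y\lor z)=x\land y.
\end{equation}

\begin{theorem}\label{thm:main}
The following are equivalent for a countable lattice $L$.
\begin{enumerate}
\item $L$ is meet-semidistributive.
\item $L$ embeds into the subTuring lattice.
\item $L$ embeds into every interval $[{\bf g},{\bf f}]$ of subTuring degrees such that ${\bf g}$ is total and ${\bf g}<{\bf f}$. In particular, $L$ embeds below every nonzero degree.
\end{enumerate}
In {\rm (3)}, the least element of $L$, if there is one, can be sent to ${\bf g}$.
\end{theorem}

The law ${\rm SD}_\land$ is familiar from congruence lattices of semilattices \cite{Pap64}, and the lattice-theoretic part of our proof has two predecessors.
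Tumanov proved that the meet-semidistributive lattices are generated as a quasivariety by the finite ones; see \cite[Theorem 4.1.7]{Gor98}.
Adaricheva, Gorbunov and Tumanov \cite{AGT03} proved that the dual of any finite meet-semidistributive lattice embeds into the lattice of algebraic subsets of an algebraic lattice.
We need effective forms of both results, and we prove them directly.
On the computability side, we take two devices from \cite{KN}: leaving gaps in the domain of an oracle to defeat a reduction, and using queries that can be asked safely only after another query has been answered.

\subsection{Summary of results}

In Section \ref{sec:restrictions}, we prove that the subTuring lattice is meet-semidistributive (Theorem \ref{thm:sd}), which gives (2)$\Rightarrow$(1) in Theorem \ref{thm:main}.
We also prove that no uncountable Boolean algebra embeds (Proposition \ref{prop:boolean}), so Theorem \ref{thm:main} fails for lattices of size $\aleph_1$.
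In Section \ref{sec:rep}, we represent finite meet-semidistributive lattices by computable cost functions (Proposition \ref{prop:rep}).
In Section \ref{sec:embed}, we first strengthen density by embedding every countable distributive lattice into every nontrivial interval (Theorem \ref{thm:distributive}).
We then prove (1)$\Rightarrow$(3) (Theorem \ref{thm:embedding}); the implication (3)$\Rightarrow$(2) is trivial.
Finally, we deduce that no nontrivial lattice identity holds below any nonzero degree (Corollary \ref{cor:identity}) and that the existential theory of the lattice is decidable (Corollary \ref{cor:decidable}), and we translate the main theorem into the language of toposes (Corollary \ref{cor:topos}).

\section{Preliminaries}

\subsection{Notations}

We refer to \cite{Odi89} for computability theory and to \cite{Gra11} for lattice theory.
Countable includes finite.
An {\em embedding} of lattices is an injection preserving binary joins and meets.

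Tuples, finite strings and finite sets are coded by natural numbers in an effective way, so that $\langle x_1,\dots,x_n\rangle\geq x_i$ for each $i$.
We write $I+l$ for $I\cup\{l\}$.
The expression $[v=l]$ stands for $1$ if $v=l$, and for $0$ otherwise.
Statement numbers in \cite{KN} are those of the arXiv version.

\subsection{Definition}

A program is a partial computable function $\Phi$ which receives an input $n$ and the string $\sigma$ of oracle answers obtained so far.
The value $\Phi(n,\sigma)$, if defined, specifies either an output or the next query.
Given a partial function $g$ on $\om$, we run $\Phi$ by answering each query $q$ with $g(q)$.
We write ${\Phi[g](n)\downarrow}=y$ if this produces the output $y$ after finitely many queries, all of which lie in ${\rm dom}(g)$.
Let $(\Phi_e)_{e\in\om}$ be the standard list of programs.

\begin{definition}
We write $f\subT g$ if $f\subseteq\Phi_e[g]$ for some $e$.
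The degrees of this preorder are the {\em subTuring degrees}, and $\D$ denotes their partial order.
A degree is {\em total} if some total function belongs to it.
\end{definition}

The least degree ${\bf 0}$ is total.
We often use {\em monotonicity}: if $g\subseteq g'$ and $\Phi[g](n)\downarrow$, then $\Phi[g'](n)$ makes the same queries and has the same output.
If $g$ is total, computations relative to $g$ may be dovetailed as usual.

\begin{fact}[{\cite[Proposition 3.1]{KN}}]
$\D$ is a lattice.
The join is given by $(f\oplus g)(2n)=f(n)$ and $(f\oplus g)(2n+1)=g(n)$.
The meet is given by the partial function $f\cap g$ such that
\[
(f\cap g)(\langle i,j,n\rangle)=y\iff{\Phi_i[f](n)\downarrow}=y\mbox{ and }{\Phi_j[g](n)\downarrow}=y.
\]
\end{fact}

\subsection{Realizability theory}

The following is needed only for Corollary \ref{cor:topos}.

\begin{fact}[\cite{FavO14}; see {\cite[Fact 1]{KN}}]\label{fact:topos}
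The realizability subtoposes of the effective topos, ordered by inclusion, form a partial order dually isomorphic to $\D$.
\end{fact}

\section{Restrictions on sublattices}\label{sec:restrictions}

\subsection{Semidistributivity}

A query to $f\cap g$ contains programs, and these programs may be written during the computation that asks the query.
This allows us to remove the queries to a join one at a time, starting from the last.

\begin{theorem}\label{thm:sd}
The subTuring lattice is meet-semidistributive.
\end{theorem}

\begin{proof}
Suppose that $u\eqsubT f\cap g_0\eqsubT f\cap g_1$, and let $p\subT f$ and $p\subT g_0\oplus g_1$.
We must show that $p\subT u$.
Fix programs with
\[
p\subseteq\Phi_i[f],\quad p\subseteq\Psi[g_0\oplus g_1],\quad u\subseteq\Gamma_k[g_k],\quad f\cap g_k\subseteq\Delta_k[u]\quad(k<2).
\]

\hd{Strategy:}
By the recursion theorem, there is an index $e$ such that, for any oracle $w$, the computation $\Phi_e[w](\langle n,\sigma\rangle)$ first evaluates $\Psi(n,\sigma)$ and then acts as follows.
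\begin{enumerate}
\item If $\Psi(n,\sigma)$ specifies an output, return that output.
\item Suppose that it specifies the query $2q+k$, where $k<2$.
Compute an index $j$ of the following program: with oracle $w'$, ask $q$, and on receiving an answer $r$, run $\Phi_e[\Gamma_k[w']](\langle n,\sigma\fr r\rangle)$.
Then return $\Delta_k[w](\langle i,j,n\rangle)$.
\end{enumerate}

\hd{Verification:}
Let $n\in{\rm dom}(p)$, and let $\tau$ be the finite string of answers in the computation $\Psi[g_0\oplus g_1](n)$.
We show by downward induction on the initial segments $\sigma$ of $\tau$ that ${\Phi_e[u](\langle n,\sigma\rangle)\downarrow}=p(n)$.
For $\sigma=\tau$, this follows from (1).

If $\sigma$ is a proper initial segment, then $\Psi(n,\sigma)$ specifies a query $2q+k$, the value $r=g_k(q)$ is defined, and $\sigma\fr r$ is an initial segment of $\tau$.
The induction hypothesis and monotonicity give
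\[
\Phi_j[g_k](n)=\Phi_e[\Gamma_k[g_k]](\langle n,\sigma\fr r\rangle)=p(n)=\Phi_i[f](n).
\]
Thus $(f\cap g_k)(\langle i,j,n\rangle)$ is defined and equals $p(n)$, and this is the value returned in (2).
Taking $\sigma$ to be empty, we obtain $p\subT u$.
\end{proof}

The three atoms of $M_3$ violate ${\rm SD}_\land$, and a modular lattice with no copy of $M_3$ is distributive \cite{Gra11}.
Hence:

\begin{cor}
$M_3$ does not embed into $\D$, and every modular sublattice of $\D$ is distributive.
\end{cor}

\subsection{Uncountable sublattices}

Since every nontrivial interval of $\D$ has size continuum \cite[Theorem 4.4]{KN}, one might expect Theorem \ref{thm:main} to extend to size $\aleph_1$.
It does not, even for distributive lattices.

\begin{prop}\label{prop:boolean}
No uncountable Boolean algebra embeds into $\D$ as a lattice.
\end{prop}

\begin{proof}
Let $a\mapsto\deg(f_a)$ be a lattice embedding of a Boolean algebra $B$.
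For each $a\in B$, choose $(i,j,e)$ with
\[
f_a\subseteq\Phi_i[f_1],\qquad f_{\neg a}\subseteq\Phi_j[f_1],\qquad f_1\subseteq\Phi_e[f_a\oplus f_{\neg a}].
\]
Suppose that $a$ and $b$ receive the same triple, and let $n\in{\rm dom}(f_1)$.
By monotonicity, the computations of $\Phi_e$ on $n$ with the oracles $f_a\oplus f_{\neg a}$ and $f_b\oplus f_{\neg b}$ both coincide with the one with the oracle $\Phi_i[f_1]\oplus\Phi_j[f_1]$.
So this same computation is also valid for $f_a\oplus f_{\neg b}$.
Hence $f_1\subT f_a\oplus f_{\neg b}$, which means $a\lor\neg b=1$, that is, $b\leq a$.
By symmetry, $a=b$.
Thus $B$ injects into $\om^3$.
\end{proof}

\section{Representations of lattices}\label{sec:rep}

\subsection{Finite approximation}

The next lemma is a form of Tumanov's theorem \cite[Theorem 4.1.7]{Gor98} with an explicit bound.

\begin{lemma}\label{lem:finite}
Let $P$ be a finite nonempty subset of a meet-semidistributive lattice $L$.
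There is a set $K$ with $P\subseteq K\subseteq L$ and $|K|\leq 2^{2^{|P|}}$ which is a meet-semidistributive lattice under the order of $L$.
Moreover, any two elements of $P$ have the same join and the same meet in $K$ as in $L$.
\end{lemma}

\begin{proof}
Let $S$ be the closure of $P$ under $\lor$, and let $K$ be the closure of $S$ under $\land$.
Then $K$ is a finite meet-subsemilattice of $L$ with a greatest element, so it is a lattice.
Its join $\lor_K$ agrees with $\lor$ on $S$, and the bound on $|K|$ is clear.

Suppose that $x,y,z\in K$ and $d=x\land y=x\land z<x\land(y\lor_Kz)$.
Choose $j\leq x\land(y\lor_Kz)$ which covers $d$ in $K$.
Then $j\not\leq y$ and $j\not\leq z$.
Since $y$ and $z$ are meets of elements of $S$, there are $p,q\in S$ with $y\leq p$, $z\leq q$, $j\not\leq p$ and $j\not\leq q$.
As $j$ covers $d$, we have $j\land p=d=j\land q$.
So $j\land(p\lor q)=d$ by ${\rm SD}_\land$ in $L$.
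This contradicts $j\leq y\lor_Kz\leq p\lor q$.
\end{proof}

\subsection{Cost functions}

For the rest of this section, $K$ is a finite meet-semidistributive lattice with at least two elements, and $0$ is its least element.

\begin{definition}
A {\em cost function} on a set $X$ assigns an element $\rho(I,m)\in K$ to each finite $I\subseteq X$ and each $m\in X$, so that:
\begin{enumerate}
\item[(C1)] $\rho(I,m)=0$ if $m\in I$.
\item[(C2)] $\rho(J,m)\leq\rho(I,m)$ if $I\subseteq J$.
\item[(C3)] $\rho(I,m)\leq\rho(I,l)\lor\rho(I+l,m)$ for all $l\in X$.
\end{enumerate}
It is {\em positive} if $\rho(I,m)\neq 0$ whenever $m\notin I$.
An {\em $(a,b)$-derivation of $m$ from $I$} is a sequence $l_1,\dots,l_r$ with $l_r=m$ such that each $\rho(I\cup\{l_1,\dots,l_{i-1}\},l_i)$ is $\leq a$ or $\leq b$.
\end{definition}

Think of a hidden point which is known to lie outside $I$.
Then $\rho(I,m)$ is the strength of oracle needed to ask whether this point is $m$.
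For finite $F$, put $\rho(I,F)=\bigvee_{l\in F}\rho(I,l)$.
By induction on $|F|$, (C2) and (C3) give
\begin{equation}\label{eq:cut}
\rho(I,m)\leq\rho(I,F)\lor\rho(I\cup F,m).
\end{equation}

\begin{prop}\label{prop:rep}
There is a computable positive cost function $\rho$ on $\om$ such that:
\begin{enumerate}
\item[(R1)] Every nonzero element of $K$ has the form $\rho(\emptyset,m)$.
\item[(R2)] If $\rho(I,m)\leq a\lor b$, then there is an $(a,b)$-derivation of $m$ from $I$.
\end{enumerate}
\end{prop}

We call such a $\rho$ a {\em representation} of $K$.
It embeds $K$ into the lattice of finitary closure operators on $\om$, by sending $a$ to the operator with $I\mapsto\{m:\rho(I,m)\leq a\}$ for finite $I$.
In this sense, Proposition \ref{prop:rep} is a computable, zero-preserving version of the theorem from \cite{AGT03} quoted in the introduction.

We build $\rho$ from finite pieces.
A cost function on a finite linearly ordered set $(X,\prec)$ is {\em ordered} if:
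\begin{enumerate}
\item[(C4)] For each $m$, the value $\rho(I,m)$ depends only on $\{l\in I:l\preceq m\}$.
\end{enumerate}
Under (C4), it is enough to check (C3) for $l\prec m$ with $l\notin I$.
Indeed, in the other cases one of the two terms on the right is $\rho(I,m)$.
Below, functions into $K$ are compared and combined pointwise.

\begin{lemma}\label{lem:core}
Let $X$ be a finite linearly ordered set, and let $u\colon\mathcal P(X)\times X\to K$ satisfy {\rm (C1)}, {\rm (C2)} and {\rm (C4)}.
There is a greatest ordered cost function $u^\circ\leq u$, and it satisfies
\begin{equation}\label{eq:core}
u^\circ(I,m)=u(I,m)\land\bigwedge_{l\prec m,\ l\notin I}\big(u^\circ(I,l)\lor u^\circ(I+l,m)\big).
\end{equation}
\end{lemma}

\begin{proof}
Define $u^\circ$ by (\ref{eq:core}), by recursion on the pair $(m,|X\setminus I|)$ in the lexicographic order.
Then (C1) is immediate, (C4) follows by induction, and (C3) follows from (\ref{eq:core}) and (C4).

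We prove (C2) by the same induction.
Let $I\subseteq J$.
We show that $u^\circ(J,m)$ is below each term on the right of (\ref{eq:core}).
First, $u^\circ(J,m)\leq u(J,m)\leq u(I,m)$.
Next, let $l\prec m$ and $l\notin I$.
If $l\in J$, then $u^\circ(J,m)\leq u^\circ(I+l,m)$ by the induction hypothesis.
If $l\notin J$, then
\[
u^\circ(J,m)\leq u^\circ(J,l)\lor u^\circ(J+l,m)\leq u^\circ(I,l)\lor u^\circ(I+l,m).
\]

Finally, if $\sigma\leq u$ is a cost function, then (C3) for $\sigma$ and the same induction give $\sigma\leq u^\circ$.
\end{proof}

The next lemma adds one derivation without changing any of the old costs.
This is where ${\rm SD}_\land$ is used.

\begin{lemma}\label{lem:extension}
Let $\rho$ be a positive ordered cost function on a finite set $X$, and let $\rho(F,k)\leq a\lor b$.
Then $\rho$ extends to a positive ordered cost function $\rho'$ on a finite set $X'\supseteq X$ for which there is an $(a,b)$-derivation of $k$ from $F$.
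\end{lemma}

\begin{proof}
We may assume that $\rho(F,k)$ is below neither $a$ nor $b$.
Then $k\notin F$ and $a,b\neq 0$.
By (C4) and (C2), we may also assume that every element of $F$ precedes $k$.
Put $\mu(m)=\rho(X\setminus\{m\},m)$, which is nonzero.
Since $\mu(k)\leq a\lor b$, the law ${\rm SD}_\land$ shows that $\mu(k)\land a$ and $\mu(k)\land b$ are not both $0$.
By symmetry, assume $\mu(k)\land a\neq 0$.

\hd{Iteration:}
Let $c_t=a$ for even $t$ and $c_t=b$ for odd $t$.
Define
\[
\rho_0(I,m)=\rho(I+k,m),\qquad\rho_{t+1}=\big(\rho\land(c_t\lor\rho_t)\big)^\circ.
\]
The function $\rho_0$ is an ordered cost function below $\rho$.
By induction and the maximality in Lemma \ref{lem:core}, so is each $\rho_t$, and
\begin{equation}\label{eq:chain}
\rho_t\leq\rho_{t+1}\leq c_t\lor\rho_t.
\end{equation}
By (C4), $\rho_0(I,m)=\rho(I,m)$ for $m\prec k$.
Therefore
\begin{equation}\label{eq:below}
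\rho_t(I,m)=\rho(I,m)\qquad(m\prec k).
\end{equation}
By (\ref{eq:core}), the value $\rho_1(X\setminus\{m\},m)$ is $\mu(m)$ if $m\neq k$, and is $\mu(k)\land a$ if $m=k$.
So $\rho_t$ is positive for every $t\geq 1$.

Since $X$ and $K$ are finite, there is $n\geq 1$ with $\rho_n=\rho_{n+1}=\rho_{n+2}$.
We claim that $\rho_n(I,m)=\rho(I,m)$ whenever $I\supseteq F$.
Argue by induction on $(m,|X\setminus I|)$, and write $x=\rho(I,m)$ and $y=\rho_n(I,m)$.
For $l\prec m$ with $l\notin I$, the induction hypothesis and (C3) give $\rho_n(I,l)\lor\rho_n(I+l,m)\geq x$.
So the equations (\ref{eq:core}) for $\rho_{n+1}$ and $\rho_{n+2}$ reduce to
\[
y=x\land(a\lor y)=x\land(b\lor y).
\]
By ${\rm SD}_\land$, we get $y=x\land(a\lor b\lor y)$.
But $x\leq\rho(I,k)\lor\rho_0(I,m)\leq a\lor b\lor y$, so $y=x$, as claimed.
Together with (\ref{eq:cut}) and (C2), the claim yields, for all $I$ and $m$,
\begin{equation}\label{eq:last}
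\rho(I,m)\leq\rho(I,F)\lor\rho_n(I,m).
\end{equation}

\hd{Construction:}
Put $\sigma_t=\rho_t$ for $1\leq t\leq n$, and $\sigma_{n+1}=\rho$.
Put $\gamma_t(I)=c_t$ for $1\leq t<n$, and $\gamma_n(I)=c_n\lor\rho(I,F)$.
By (\ref{eq:chain}) and (\ref{eq:last}),
\begin{equation}\label{eq:step}
\sigma_t(I,m)\leq\sigma_{t+1}(I,m)\leq\gamma_t(I)\lor\sigma_t(I,m)\qquad(1\leq t\leq n).
\end{equation}
Obtain $X'$ by inserting new points $z_n\prec\dots\prec z_1$ immediately before $k$.
For $J\subseteq X'$ and $1\leq j\leq n$, let $i_j(J)$ be the least $i\geq j$ with $z_i\in J$, or $n+1$ if there is none.
Writing $I=J\cap X$, define
\[
\rho'(J,m)=\sigma_{i_1(J)}(I,m)\quad(m\in X),\qquad
\rho'(J,z_j)=\bigvee_{j\leq t<i_j(J)}\gamma_t(I).
\]

\hd{Verification:}
The function $\rho'$ extends $\rho$, and $\rho'(J,m)=0$ exactly when $m\in J$.
Condition (C2) holds because enlarging $J$ can only enlarge $I$ and decrease each $i_j(J)$.
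For (C4), use (\ref{eq:below}) if $m\in X$ precedes $k$.
If $m\succeq k$, then all new points precede $m$, and each $\sigma_t$ is ordered.
The value $\rho'(J,z_j)$ depends only on the points $z_i$ with $i\geq j$ and on the old points before $k$, and all of these are $\preceq z_j$.

For (C3), let $l\prec m$ and $l\notin J$.
There are four cases.
\begin{enumerate}
\item $l,m\in X$.
Use (C3) for $\sigma_{i_1(J)}$.
\item $l=z_j$ and $m\in X$.
Let $i=i_1(J)$.
If $i<j$, then $\rho'(J+l,m)=\rho'(J,m)$.
Otherwise $i=i_j(J)>j$ and $i_1(J+l)=j$.
The required inequality is then $\sigma_i(I,m)\leq\bigvee_{j\leq t<i}\gamma_t(I)\lor\sigma_j(I,m)$, which follows from (\ref{eq:step}).
\item $l\in X$ and $m=z_j$.
Then $l\prec k$, so $\rho'(J,l)=\rho(I,l)$ by (\ref{eq:below}).
It remains to note that $\gamma_t(I)\leq\rho(I,l)\lor\gamma_t(I+l)$ for each $t$, by (C3) for $\rho$.
\item $l=z_h$ and $m=z_j$, where $h>j$.
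Let $i=i_j(J)$.
If $i<h$, then $\rho'(J+l,m)=\rho'(J,m)$.
Otherwise $\rho'(J,l)$ and $\rho'(J+l,m)$ are the joins of $\gamma_t(I)$ over $h\leq t<i$ and over $j\leq t<h$, respectively, so their join is $\rho'(J,m)$.
\end{enumerate}

Finally, starting from $F$, the successive costs along $z_n,\dots,z_1,k$ are $c_n,\dots,c_1$ and $\rho_1(F,k)$.
Since $\rho_1(F,k)\leq a\lor\rho_0(F,k)=a$, this is an $(a,b)$-derivation.
\end{proof}

\begin{proof}[Proof (Proposition \ref{prop:rep})]
We build positive ordered cost functions on finite initial segments $\emptyset=X_0\subset X_1\subset\cdots$ of $\om$, each extending the previous one.
The orders $\prec$ need not be the usual order.

At stage $t$, first add for each nonzero $c\in K$ a new $\prec$-greatest point $m$.
Give it cost $c$ from every set not containing it, and let it have no effect on the other costs.
This preserves positivity and (C1)--(C4).
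Then apply Lemma \ref{lem:extension} in turn to the finitely many $(F,k,a,b)$ with $F\subseteq X_t$, $k\in X_t$ and $\rho(F,k)\leq a\lor b$.

Each extension is a finite object which can be found by search, so the union is a computable positive cost function on $\om$.
It satisfies (R1) and (R2), since derivations survive extension.
\end{proof}

\section{Embeddings}\label{sec:embed}

Both constructions in this section use the following setup.
Let $L$ be a countable lattice.
Adjoining a least element preserves distributivity and ${\rm SD}_\land$, so we assume that $L$ has a least element $0$.
We also assume $|L|\geq 2$.
Regard $L$ as a subset of $\om$, with no assumption of effectiveness.
Let $(a_s,b_s,e_s)_{s\in\om}$ list all triples with $a_s\not\leq b_s$ in $L$ and $e_s\in\om$.
Choose finite sets $P_0\subseteq P_1\subseteq\cdots$ with union $L$ such that $0,a_s,b_s\in P_s$.

Given $g<_{\rm subT}f$, we construct partial functions $h_a\subT f$ for $a\in L$ such that $a\mapsto\deg(g\oplus h_a)$ is a lattice homomorphism.
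It will be injective because of the requirements
\[
R_s\colon\quad h_{a_s}\not\subseteq\Phi_{e_s}[g\oplus h_{b_s}].
\]
Stage $s$ produces a hidden value $v_s$ and a {\em key} $\kappa_s$, which must be presented in any query about $v_s$.
The first component of $\kappa_s$ is the string $(v_0,\dots,v_{s-1})$.
We call this string the {\em record} of the key, and its length the {\em level} of the key.
Thus each key reveals all earlier hidden values, much as in a retraceable set \cite{DM58}.

\subsection{Distributive lattices}

We begin with the simpler construction, which works in an arbitrary interval.

\begin{theorem}\label{thm:distributive}
If ${\bf g}<{\bf f}$, then every countable distributive lattice $L$ embeds into $[{\bf g},{\bf f}]$, with its least element (if any) sent to ${\bf g}$.
\end{theorem}

\begin{proof}
Fix $g\in{\bf g}$ and $f\in{\bf f}$.
By the prime filter theorem \cite{Gra11}, there is a prime filter $U_s$ of $L$ with $a_s\in U_s$ and $b_s\notin U_s$.
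We choose numbers $N_s$ and $n_s\in{\rm dom}(f)$, and put
\[
v_s=f(n_s),\qquad\kappa_s=\langle(v_0,\dots,v_{s-1}),\,U_s\cap P_s,\,N_s,\,n_s\rangle.
\]
Let $h_a$ have domain $\{\kappa_s:a\in U_s\}$, with $h_a(\kappa_s)=v_s$.

\hd{Strategy:}
Start with $N_0=0$.
At stage $s$, let $\tau$ be the restriction of $h_{b_s}$ to $\{\kappa_t:t<s\}$, and let $\kappa(n)$ be the key that would result from choosing $n_s=n$.
Since $\tau$ is finite and $f\not\subT g$, there is $n\in{\rm dom}(f)$ such that $\Phi_{e_s}[g\oplus\tau](\kappa(n))$ is undefined or differs from $f(n)$.
Let $n_s$ be such an $n$.
Choose $N_{s+1}\geq N_s$ so that $N_{s+1}>q$ if this computation gets stuck on a query $q$ to $\tau$.

\hd{Verification:}
Such a $q$ is not in ${\rm dom}(h_{b_s})$, since $\kappa_s\notin{\rm dom}(h_{b_s})$ and all later keys exceed $q$.
So the chosen computation is unchanged when $\tau$ is replaced by $h_{b_s}$, and $R_s$ is satisfied.

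Clearly $h_a\subT f$, $h_0=\emptyset$, and $h_a\subseteq h_b$ for $a\leq b$.
If $\kappa_s\in{\rm dom}(h_{a\lor b})$, then $a\in U_s$ or $b\in U_s$.
For all but finitely many $s$, the second component of $\kappa_s$ tells us which holds.
Hence $h_{a\lor b}\subT h_a\oplus h_b$.

For meets, let $p\subT g\oplus h_a$ and $p\subT g\oplus h_b$, and let $x\in{\rm dom}(p)$.
We compute $p(x)$ in rounds, entering round $s$ with the values $v_0,\dots,v_{s-1}$.
Using these values and $g$, simulate each of the two computations of $p(x)$ until it halts or presents a key of level at least $s$.
If one halts, output its value.
If one presents a key of level greater than $s$, read $v_s$ from its record.
Otherwise both present $\kappa_s$, so $a\land b\in U_s$, and we get $v_s$ from $h_{a\land b}$.

Every query to $g$ made here occurs in a halting computation, so it is in ${\rm dom}(g)$.
The two computations present only finitely many keys, so the procedure ends.
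Thus $p\subT g\oplus h_{a\land b}$.
\end{proof}

\subsection{Semidistributive lattices}

We now replace the prime filter at each level by a representation of a finite approximation to $L$.

\begin{theorem}\label{thm:embedding}
If ${\bf g}$ is total and ${\bf g}<{\bf f}$, then every countable meet-semidistributive lattice $L$ embeds into $[{\bf g},{\bf f}]$, with its least element (if any) sent to ${\bf g}$.
\end{theorem}

Fix a total $g\in{\bf g}$ and any $f\in{\bf f}$.
The hidden value $v_s$ will be the result of a $g$-computation, with $v_s=\infty$ if that computation diverges.
The following lemma makes this result available to $f$, even when $f$ does not compute the jump of $g$.

\begin{lemma}\label{lem:fixed}
For every partial $g$-computable function $\eta$, there is $d$ such that
\[
{\Phi_d[f](0)\downarrow}=
\begin{cases}
\eta(d)+1&\mbox{ if }\eta(d)\downarrow,\\
0&\mbox{ if }\eta(d)\uparrow.
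\end{cases}
\]
\end{lemma}

\begin{proof}
Since $g\subT f$, the recursion theorem with parameters gives a computable function $d(n,i)$ such that $\Phi_{d(n,i)}[f](0)$ acts as follows.
It asks for $f(n)$.
If the answer is $i$, it outputs $0$.
Otherwise it tries to compute and output $\eta(d(n,i))+1$.

Suppose that no $d$ is as required, and let $n\in{\rm dom}(f)$.
Then $\eta(d(n,i))$ must converge if $i=f(n)$, and must diverge if $i\neq f(n)$.
Since $g$ is total, we can find $f(n)$ from $g$ by dovetailing these computations over all $i$.
This contradicts $f\not\subT g$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:embedding})]
Let $K_s$ be the finite lattice given by Lemma \ref{lem:finite} for $P_s$, and let $\rho_s$ be a representation of $K_s$.
By (R1), choose $m_s$ with $\rho_s(\emptyset,m_s)=a_s$.
Let $r_s$ be a number coding the set $K_s\subseteq\om$ with its order, an index for $\rho_s$, and the numbers $b_s,e_s,m_s$.

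A {\em key} is now any tuple $\kappa=\langle\bar v,r,N,d\rangle$ whose record $\bar v$ is a finite string over $\om\cup\{\infty\}$.
We read $r$ as a code of data $(K,\rho,b,e,m)$ as above.
A {\em test} is a tuple $\langle\kappa,I,l\rangle$, where $\kappa$ is a key, $I\subseteq\om$ is finite and $l\in\om$.
Its level is the level of $\kappa$.

We shall choose values $v_s\in\om\cup\{\infty\}$ and keys
\[
\kappa_s=\langle(v_0,\dots,v_{s-1}),\,r_s,\,N_s,\,d_s\rangle.
\]
For $a\in L$, we then define
\[
h_a(\langle\kappa_s,I,l\rangle)=[v_s=l]\qquad\mbox{if $a\in P_s$, $\rho_s(I,l)\leq a$ and $v_s\notin I$,}
\]
and leave $h_a$ undefined elsewhere.

\hd{Default runs:}
Let $\kappa$ be a key of level $s$ which names the lattice $K$ and the representation $\rho$, and let $a\in K$.
The {\em default run} $D(e,x,\kappa,a)$ simulates $\Phi_e$ on input $x$ with an oracle of the form $g\oplus h$.
Queries to $g$ are answered correctly.
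A query $q$ to $h$ is treated as follows.
\begin{itemize}
\item If $q=\langle\kappa',I,l\rangle$ is a test of level $t<s$, the answer is $[v=l]$, where $v$ is the entry at position $t$ in the record of $\kappa$.
\item If $q=\langle\kappa,I,l\rangle$ and $\rho(I,l)\leq a$, the answer is $0$.
We call $q$ a {\em local test}.
\item In any other case the run stops, and we say that it {\em exits} at $q$.
\end{itemize}
A default run may halt with an output, exit, or continue forever.
It can be carried out uniformly from the total function $g$.
List its local tests in order as $\langle\kappa,I_i,l_i\rangle$ for $i=1,2,\dots$, and put
\[
E_i=I_i\setminus\{l_1,\dots,l_{i-1}\}.
\]

\hd{Strategy:}
We define a single partial $g$-computable function $\theta$ on keys.
If $\kappa$ names the data $(K,\rho,b,e,m)$, follow the run $D(e,\langle\kappa,\emptyset,m\rangle,\kappa,b)$.
\begin{enumerate}
\item If a local test with $E_i\neq\emptyset$ appears, let $\theta(\kappa)=\min E_i$ for the first such $i$.
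\item If the run halts with output $0$ and no such test has appeared, let $\theta(\kappa)=m$.
\item Otherwise $\theta(\kappa)$ is undefined.
\end{enumerate}

Start with $N_0=0$.
At stage $s$, let $d_s$ be given by Lemma \ref{lem:fixed} for the function
\[
\eta(d)=\theta(\langle(v_0,\dots,v_{s-1}),r_s,N_s,d\rangle).
\]
This determines $\kappa_s$.
Put $v_s=\theta(\kappa_s)$ if this is defined, and $v_s=\infty$ otherwise.
Let $x_s=\langle\kappa_s,\emptyset,m_s\rangle$.
Choose $N_{s+1}\geq N_s$ so that $N_{s+1}>q$ if $D(e_s,x_s,\kappa_s,b_s)$ exits at $q$.
This completes the construction.

\hd{Verification:}
We first compare default runs with true computations.
Call a default run for the key $\kappa_s$ {\em faithful} if $v_s$ is none of its points $l_i$.

\hd{Claim.}
Suppose that $a\in P_s$ and $\Phi_e[g\oplus h_a](x)\downarrow$.
Then $D(e,x,\kappa_s,a)$ has the following properties.
\begin{enumerate}
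\item[(a)] If it is faithful, then it either halts with output $\Phi_e[g\oplus h_a](x)$, or exits at a test whose key is $\kappa_t$ for some $t>s$.
\item[(b)] $v_s\notin E_i$ for every $i$.
\item[(c)] If $F$ is finite and contains $E_1\cup\dots\cup E_i$, then $\rho_s(F,l_i)\leq a$.
\end{enumerate}

As long as all its answers have been correct, the default run is an initial part of the true computation, so its next query to $h$ lies in ${\rm dom}(h_a)$.
Such a query has key $\kappa_t$ for some $t$.
If $t<s$, it is answered correctly.
If $t=s$, it is a local test, and it is answered correctly unless its point $l_i$ is $v_s$.
If $t>s$, the run exits.
This proves (a).

If $v_s\in E_i$, then the first $i-1$ local tests are answered correctly, so the $i$th lies in ${\rm dom}(h_a)$.
This contradicts $v_s\in I_i$, and proves (b).

For (c), put $M=\{l_1,\dots,l_{i-1}\}$, so that $I_i\subseteq F\cup M$.
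By (\ref{eq:cut}), (C2) and induction on $i$, we have $\rho_s(F,l_i)\leq\rho_s(F,M)\lor\rho_s(I_i,l_i)\leq a$.
The Claim is proved.

\hd{The requirement $R_s$:}
We have ${h_{a_s}(x_s)\downarrow}=[v_s=m_s]$.
Suppose that $\Phi_{e_s}[g\oplus h_{b_s}](x_s)$ converges to this value.
Apply the Claim to $D(e_s,x_s,\kappa_s,b_s)$, which is the run defining $\theta(\kappa_s)$.
By (b), clause (1) of the strategy cannot apply.
So every $E_i$ is empty, and $v_s\in\{m_s,\infty\}$.
By (c), $\rho_s(\emptyset,l_i)\leq b_s$ for all $i$.
Since $\rho_s(\emptyset,m_s)=a_s\not\leq b_s$, no $l_i$ is $m_s$, and so the run is faithful.

Every test with key $\kappa_t$, $t>s$, is at least $N_{s+1}$, so the run does not exit at such a test.
By (a), it halts with output $[v_s=m_s]$.
But by clauses (2) and (3), $v_s=m_s$ holds exactly when this output is $0$.
This contradiction shows that $R_s$ is satisfied.

\hd{Bounds:}
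From $\kappa_s$ we can read $d_s$, and $\Phi_{d_s}[f](0)$ determines $v_s$.
Hence $h_a\subT f$ for every $a$.
If $\langle\kappa_s,I,l\rangle\in{\rm dom}(h_0)$, then $l\in I$ by positivity, so $v_s\neq l$.
Thus $h_0$ takes only the value $0$, and $g\oplus h_0\eqsubT g$.

\medskip

For the rest of the proof, fix $a,b\in L$ and $s_0$ with $a,b,a\lor b,a\land b\in P_{s_0}$.
Our reductions use $a$, $b$ and $v_0,\dots,v_{s_0-1}$ as finite parameters.
In particular, they can answer tests of level less than $s_0$ directly.

\hd{Joins:}
If $a\leq b$, then $h_b$ extends $h_a$ on tests of level at least $s_0$, so $h_a\subT h_b$.
Thus our map preserves order, and it suffices to show $h_{a\lor b}\subT h_a\oplus h_b$.

Let $\langle\kappa_s,I,l\rangle\in{\rm dom}(h_{a\lor b})$ with $s\geq s_0$.
Read $K_s$ and $\rho_s$ from the key.
Since $a\lor b$ is also the join of $a$ and $b$ in $K_s$, by (R2) we can search for and find an $(a,b)$-derivation $l_1,\dots,l_r$ of $l$ from $I$.
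Ask the tests $\langle\kappa_s,I\cup\{l_1,\dots,l_{i-1}\},l_i\rangle$ in order, each to $h_a$ or $h_b$ according to its cost, and stop at the first answer $1$.
Each test asked is in the domain of its oracle, because $v_s\notin I$ and the earlier answers were $0$.
An answer $1$ reveals $v_s$.
If all answers are $0$, then $v_s\neq l$.
In either case we obtain $[v_s=l]$.

\hd{Meets:}
Let $p\subseteq\Phi_e[g\oplus h_a]$ and $p\subseteq\Phi_{e'}[g\oplus h_b]$.
Given $x\in{\rm dom}(p)$, we compute $p(x)$ from $g\oplus h_{a\land b}$ in rounds $s=s_0,s_0+1,\dots$.
We enter round $s$ knowing $v_0,\dots,v_{s-1}$.
As soon as we learn $v_s$, we pass to round $s+1$.

\hd{Step 1:}
Using $g$ and the known values, simulate each of the true computations $\Phi_e[g\oplus h_a](x)$ and $\Phi_{e'}[g\oplus h_b](x)$ until it halts or asks a test of level at least $s$.
If one halts, output its value.
If one asks a test of level greater than $s$, read $v_s$ from the record of its key.
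Otherwise we have obtained $\kappa_s$.

\hd{Step 2:}
Dovetail the computation of $\theta(\kappa_s)$ with the runs $D(e,x,\kappa_s,a)$ and $D(e',x,\kappa_s,b)$.
Say that a run {\em ends well} if it halts, or if it exits at a test of level greater than $s$ whose key has $\infty$ at position $s$ of its record.
If $v_s=\infty$, then both runs are faithful, so both end well by (a).
Hence we eventually see either that $\theta(\kappa_s)$ converges, which gives $v_s$, or that both runs end well.
In the latter case, go to Step 3.

\hd{Step 3:}
Let $F$ be the union of the finitely many sets $E_i$ of the two runs.
Let $M$ and $M'$ be the sets of points $l_i$ of the first and the second run, respectively.
By (b), $v_s\notin F$.
By (c), $\rho_s(F,l)\leq a\land b$ for each $l\in M\cap M'$.
So we may ask $\langle\kappa_s,F,l\rangle$ to $h_{a\land b}$ for each such $l$.
An answer $1$ reveals $v_s$.
If there is no such answer, then $v_s\notin M\cap M'$, so at least one of the two runs is faithful.
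In this case, go to Step 4.

\hd{Step 4:}
We may not know which run is faithful, but (a) lets us proceed in every case.
\begin{enumerate}
\item Both runs halt with the same output.
This output is $p(x)$.
\item Both runs halt, with different outputs.
Then one of them is not faithful, so $v_s\neq\infty$.
Wait for $\theta(\kappa_s)$ to converge to $v_s$.
\item Both runs exit.
A faithful one exits at a test with key $\kappa_t$ for some $t>s$, and the record of $\kappa_t$ is correct.
Since the run ends well, we learn that $v_s=\infty$.
\item One run halts and the other exits.
If the exiting run is faithful, then $v_s=\infty$ as in (3), so the halting run is faithful as well.
Thus the halting run is faithful in any case, and its output is $p(x)$.
\end{enumerate}

Every round therefore yields either $p(x)$ or $v_s$.
Since $g$ is total, all our queries lie in ${\rm dom}(g\oplus h_{a\land b})$.
The two true computations ask only finitely many tests, and once $s$ exceeds all their levels, Step 1 outputs $p(x)$.
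Hence $p\subT g\oplus h_{a\land b}$.
So $a\mapsto\deg(g\oplus h_a)$ preserves meets, and it is the required embedding.
\end{proof}

\begin{remark}
One cannot also require the greatest element of $L$ to be sent to ${\bf f}$.
This already fails for the four-element Boolean algebra when ${\bf f}$ is the join-irreducible degree of \cite[Theorem 4.12]{KN}.
\end{remark}

\subsection{Consequences}

Theorems \ref{thm:sd} and \ref{thm:embedding} together prove Theorem \ref{thm:main}.
The case $L=N_5$ gives the non-modularity theorem of \cite{KN}, now below every nonzero degree.
The same holds with any nontrivial identity in place of the modular law.

\begin{cor}\label{cor:identity}
Let ${\bf f}>{\bf 0}$.
The free lattice on countably many generators embeds into $[{\bf 0},{\bf f}]$.
Hence an identity holds in $[{\bf 0},{\bf f}]$ only if it holds in all lattices.
\end{cor}

\begin{proof}
Free lattices are meet-semidistributive, by a theorem of J\'onsson; see \cite[Chapter I]{FJN95}.
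\end{proof}

\begin{cor}\label{cor:decidable}
The existential theory of $(\D;\leq,\lor,\land,{\bf 0})$ is decidable.
It coincides with the existential theory of $[{\bf 0},{\bf f}]$ in the same language, for every ${\bf f}>{\bf 0}$.
\end{cor}

\begin{proof}
Let $\psi$ be an existential sentence with $n$ subterms, and suppose that it holds in $\D$.
Fix witnesses, and let $P$ consist of ${\bf 0}$ and the values of the subterms.
By Theorem \ref{thm:sd} and Lemma \ref{lem:finite}, $\psi$ holds in a meet-semidistributive lattice with at most $2^{2^{n+1}}$ elements.
Conversely, if $\psi$ holds in such a lattice, then it holds in $[{\bf 0},{\bf f}]$ and in $\D$ by Theorem \ref{thm:embedding}.
So it suffices to inspect finitely many finite lattices.
\end{proof}

A lattice is {\em join-semidistributive} if its dual is meet-semidistributive.
By Fact \ref{fact:topos}, Theorem \ref{thm:main} gives the following, where joins and meets are taken among realizability subtoposes.

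\begin{cor}\label{cor:topos}
A countable lattice embeds into the lattice of realizability subtoposes of the effective topos if and only if it is join-semidistributive.
\end{cor}

The totality of $g$ was used in Lemma \ref{lem:fixed} and in following default runs, whose queries to $g$ need not occur in any true computation.
For arbitrary intervals, we have proved only the distributive case.

\begin{question}
Does every countable meet-semidistributive lattice embed into every nontrivial interval of $\D$?
\end{question}

\end{document}
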